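\documentclass[12pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\HH}{H}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\m{{\mathfrak m}}
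\newcommand\fa{{\mathfrak a}}
\newcommand\fd{{\mathfrak d}}
\newcommand\reg{{\mathrm{reg}}}
\newcommand\eu{{\mathrm{eu}}}

\begin{document}

\title[Torus actions on singular contact varieties]{Algebraic torus actions on singular contact Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Contact Fano varieties, symplectic singularities, nilpotent orbits, algebraic torus action, log canonical centers}
\subjclass[2020]{Primary: 14L30; Secondary: 14J45, 14J42, 14E30, 17B08, 53D10}

\begin{abstract}
Let $X$ be a contact Fano variety of dimension $2n+1$ with arbitrary rational singularities. We show that if its group of contact automorphisms has rank at least $n-4$, then this group is semisimple and $X$ is a finite cover of a projectivized nilpotent orbit closure. In particular, the conclusion holds for all contact Fano varieties of dimension at most $9$. It also holds in any dimension if there is a contact $\CC^*$-action with fixed locus of dimension at most $5$. Buczy\'nski and Wi\'sniewski treated smooth varieties with a reductive group of rank at least $n-2$, and the recent solution of the LeBrun--Salamon conjecture settles all smooth varieties. Our method is different from both. An estimate for log canonical thresholds of involutive ideals turns a base point of the contact line bundle into a log Fano subvariety without sections, and the torus action is used to cut this subvariety down.
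\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following \'Smiech \cite{Smiech}, a \emph{contact variety} is a complex algebraic variety $X$ of dimension $2n+1$ with rational singularities, together with a line bundle $L$ on $X$ and an exact sequence of vector bundles on the smooth locus
\[
 0\to F\to TX_\reg\stackrel{\theta}{\to} L|_{X_\reg}\to 0,
\]
such that $d\theta$ is nondegenerate on $F$. If $X$ is projective and $L$ is ample, then $X$ is a \emph{contact Fano variety}. In this case $\g=\HH^0(X,L)$ is the Lie algebra of the identity component $G$ of the group of contact automorphisms of $X$.

The basic examples are the normalizations of the varieties $\PP(\overline O)$, where $O$ is a nonzero nilpotent orbit in a semisimple Lie algebra. Minimal orbits give the adjoint varieties, and most other orbits give singular varieties. We say that $X$ is \emph{of nilpotent type} if $\g$ is semisimple, $L$ is globally generated, and $|L|$ defines a finite morphism of $X$ onto $\PP(\overline O)$ for a nilpotent orbit $O\subset\g^*$. Then $G$ has finitely many orbits on $X$, and the section ring of $L$ is the ring of functions on a finite cover of $O$. A smooth variety of nilpotent type is an adjoint variety by \cite[Thm~0.1]{Beauville}.

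\subsection{The singular LeBrun--Salamon problem in low dimensions}

The contact form of the LeBrun--Salamon conjecture \cite{LS} says that all contact Fano manifolds are adjoint varieties. Buczy\'nski and Wi\'sniewski \cite[Thm~1.2]{BW} proved it up to dimension $9$ for manifolds with reductive automorphism group. It was established for twistor spaces with $n\le14$ in \cite{DGLS}. It is now a theorem, due to OpenAI \cite{OpenAI} and to Hu, Liu and Wan \cite{HLW1,HLW2}; see \cite{Fu} for an account. These proofs study degenerations of conics into pairs of lines, and they use the smoothness of $X$ at the node.

For singular varieties the corresponding problem is whether \emph{every contact Fano variety is of nilpotent type}. Namikawa \cite{Nam18} showed that this is so if the section ring of $L$ is generated in degree one, and \'Smiech \cite{Smiech} classified projective contact threefolds. We do not solve the problem in general. In low dimensions we obtain a complete answer.

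\begin{thm}\label{thm_low}
Every contact Fano variety of dimension at most $9$ is of nilpotent type.
\end{thm}

\subsection{Contact Fano varieties with a torus of high rank}

The main theorem of \cite{BW} asserts that a contact Fano manifold is homogeneous if its automorphism group is reductive of rank at least $n-2$. Our main result removes both smoothness and reductivity, and it lowers the rank.

\begin{thm}\label{thm_main}
Let $X$ be a contact Fano variety of dimension $2n+1$. If a torus of rank at least $n-4$ acts faithfully on $X$ by contact automorphisms, then $X$ is of nilpotent type.
\end{thm}

Table~\ref{tab} compares this with earlier work. In the singular setting an improvement of the constant $4$, even for large $n$ only, would require solving the problem in dimension $11$ with no symmetry assumption; see Remark~\ref{rem_join}.

\begin{table}[hbt]
\begin{center}\scriptsize
\begin{tabular}{||c|c|c|c||}
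\hline\hline
reference & singularities & other assumptions & lower bound on rank\\
\hline\hline
\cite[Thm~1.3]{BW} & none & reductive group & $n-2$\\
\hline
\cite{ORSW} & none & reductive group & $\max(2,\frac{n-3}{2})$\\
\hline
\cite{OpenAI,HLW2} & none & none & $0$\\
\hline
\cite{Nam18} & rational & section ring generated in degree $1$ & $0$\\
\hline
Theorem~\ref{thm_main} & rational & none & $n-4$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Conditions under which a contact Fano variety of dimension $2n+1$ is of nilpotent type.}\label{tab}
\end{table}

In terms of symplectic singularities \cite{BeauvilleSS} the theorem reads as follows.

\begin{cor}\label{cor_cone}
Let $Y$ be a conical symplectic variety of positive dimension, whose symplectic form has weight one and whose $\CC^*$-action is free away from the vertex. Suppose a torus of rank $r\ge0$ acts faithfully on $Y$, commuting with $\CC^*$ and preserving the form. If $\dim Y\le 2r+10$, then $Y\simeq\Spec\CC[\widetilde O]$ for a finite cover $\widetilde O$ of a nilpotent orbit in a semisimple Lie algebra.
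\end{cor}

\subsection{Fixed points and base points}

The method also applies to tori of small rank, provided that their fixed loci are small. The \emph{weight} of a fixed-point component is the character by which the torus acts on the fibers of $L$ over it.

\begin{thm}\label{thm_fixed}
Let a torus act on a contact Fano variety $X$ by contact automorphisms. Suppose that the fixed-point components of weight zero have dimension at most $9$, and that all others have dimension at most $5$. Then $X$ is of nilpotent type.
\end{thm}

The starting point for all these results needs no torus.

\begin{thm}\label{thm_base}
A contact Fano variety $X$ is of nilpotent type if and only if $L$ is globally generated. If it is not, then the base locus of $|L|$ contains a normal $G$-invariant subvariety $W$ of Fano type with $\HH^0(W,L)=0$. In particular, the base locus is empty or has dimension at least $4$.
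\end{thm}

\subsection{Content of the paper and an outline of the proof}

Section~\ref{sec_torus} concerns torus actions on polarized varieties, with no contact structure. We adapt the extremal fixed-point components of \cite{BW} to normal varieties, and we bound the weights on a log canonical center.

In Section~\ref{sec_base} we prove Theorem~\ref{thm_base}. The idea of looking at a minimal log canonical center inside a base locus comes from Ambro \cite{Ambro} and Kawamata \cite{Kawamata}. It requires an upper bound on the log canonical threshold of the base ideal. We obtain one from the fact that this ideal is closed under the Poisson bracket.

In Section~\ref{sec_reduction} we pass to singular strata and to fixed loci of subgroups, until we reach a \emph{critical} counterexample. Its group has rank at most one. The use of fixed loci here follows \cite[Thm~2.1]{DGLS}, where the same bound is proved for quaternion-K\"ahler manifolds. Theorem~\ref{thm_base} takes the place of the recognition theorem from \cite{ORSW} used there.

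Section~\ref{sec_critical} shows that a critical variety has dimension at least $11$ if the rank is zero, and at least $15$ if the rank is one. Here we use Odaka's theorem on symplectic singularities \cite{Odaka}. It is not needed for the bound $n-2$, see Remark~\ref{rem_without}. The classification of contact Fano manifolds is not used anywhere. Section~\ref{sec_proofs} completes the proofs.

\subsection{Notation}

\begin{itemize}[leftmargin=*]
\item Varieties are complex and irreducible. Restrictions and pullbacks of $L$ are also denoted by $L$.
\item For a contact variety of dimension $2n+1$ we put $N=n+1$.
\item $H$ is an algebraic torus, possibly trivial, with Lie algebra $\h$. A subscript $u$ on a representation of $H$ denotes the eigenspace of weight $u$.
\item For a fixed point $p$, the weight of $H$ on $L_p$ is $\mu(p)$. So an eigensection of $L^m$ which does not vanish at $p$ has weight $m\mu(p)$. For an invariant projective variety $W$, the polytope $\Delta(W)$ is the convex hull of $\mu(W^H)$.
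\item $A(E)$ is the log discrepancy of a prime divisor $E$ over a variety. For klt and log canonical (lc) pairs see \cite{Kollar}. A projective variety $W$ is \emph{of Fano type} if $-(K_W+D)$ is ample for some klt pair $(W,D)$.
\end{itemize}

\section{Torus actions and log canonical centers}\label{sec_torus}

\subsection{Extremal components}

The following is a version of \cite[Lemma~3.6]{BW} which requires neither smoothness nor Picard number one.

\begin{lemma}\label{lem_extremal}
Let $H$ act on a projective variety $W$ with an ample linearized line bundle $L$.
\begin{enumerate}[leftmargin=*]
\item For $m>0$ the weights of $\HH^0(W,L^m)$ lie in $m\Delta(W)$.
\item Suppose that $W$ is normal and $u$ is a vertex of $\Delta(W)$. Then the set $Z=\{p\in W^H:\mu(p)=u\}$ is a normal variety, and the restriction $\HH^0(W,L)_u\to\HH^0(Z,L)$ is bijective.
\end{enumerate}
\end{lemma}

We call such $Z$ an \emph{extremal component} of $W$.

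\begin{proof}
In (1) we may take powers of sections and assume that $L^m$ is very ample. Let $u'$ be a vertex of the convex hull of the weights of $\HH^0(W,L^m)$. Under a suitable one-parameter subgroup, a general point of $W$ tends to a point $p$ at which all eigensections of weight other than $u'$ vanish. Then $p$ is fixed and $u'=m\mu(p)$.

For (2), write the section ring of $(W,L)$ as $P\oplus J$, where $P=\bigoplus_m\HH^0(W,L^m)_{mu}$ and $J$ is the sum of the remaining eigenspaces. Since $u$ is a vertex, (1) shows that $J$ is an ideal. Its zero set is $Z$. The ring $P$ consists of the invariants of a torus acting on a normal domain, so it is a normal domain. Hence $Z$ is a normal variety and $P$ embeds in the section ring of $(Z,L)$. The two rings agree in all large degrees. So the larger one is integral over $P$ and has the same fraction field, and they are equal.
\end{proof}

\subsection{Sections on log canonical centers}

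We recall Ambro's non-vanishing result \cite{Ambro}, \cite[Thm~5.1]{Kawamata}.

\begin{lemma}\label{lem_ambro}
Let $(W,D)$ be a projective klt pair and $L$ an ample line bundle with $-(K_W+D)\equiv\iota L$, where $\iota>0$. If $\HH^0(W,L)=0$, then $\dim W\ge\iota+3$.
\end{lemma}

\begin{proof}
Put $d=\dim W$ and $q(m)=\chi(W,L^m)$. By Kawamata--Viehweg vanishing, $q(m)=h^0(L^m)$ for $m>-\iota$, and $(-1)^dq(m)\ge0$ for $m<0$. If $d\le2$, then Riemann--Roch gives $q(1)>0$. Suppose $3\le d<\iota+3$. Then $q(-j)=0$ for $1\le j\le d-3$, and the $(d-1)$-st difference of $q$ on the points $2-d,\dots,0,1$ is
\[
 q(1)-(d-1)-(-1)^dq(2-d)=\tfrac12\bigl(-K_W-(d-3)L\bigr)\cdot L^{d-1}>0.
\]
Again $q(1)>0$.
\end{proof}

For the rest of the section $X$ is a projective klt variety with $\omega_X^{-1}\simeq L^N$, where $L$ is ample and $N>0$. A \emph{boundary} is a formal sum $B=\sum c_i\fd_i$, where $c_i\in\QQ_{\ge0}$ and $\fd_i\subset\HH^0(X,L^{m_i})$ are nonzero linear subspaces. Its \emph{degree} is $\sum c_im_i$. It is \emph{lc} if $A(E)\ge\sum c_i\ord_E(\fd_i)$ for all prime divisors $E$ over $X$. In this case the \emph{centers} of $B$ are the images in $X$ of those $E$ for which equality holds. For convenience we also count $X$ itself as a center.

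\begin{thm}\label{thm_centers}
Let $B$ be an lc boundary of degree $c\le N$.
\begin{enumerate}[leftmargin=*]
\item For every center $W$ the restriction $\HH^0(X,L)\to\HH^0(W,L)$ is surjective.
\item If $c<N$, then there is a center $W$ contained in all others. It is normal, and there is a klt pair $(W,D)$ with $-(K_W+D)\equiv(N-c)L$.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing each $\fd_i$ by the average of many general members, we get an ordinary lc pair with the same centers. There are finitely many of them, and an intersection of centers is a union of centers \cite[Thm~9.1]{Fujino}. If $V$ is a union of centers, then $\HH^1(X,\mathcal I_V\otimes L^m)=0$ for $m>c-N$ by \cite[Thm~11.1]{Fujino}. The case $m=1$ gives (1). If $c<N$, the case $m=0$ shows that any two centers meet, so there is a smallest one. The remaining claims are Kawamata's subadjunction, in the form of \cite[Thm~4.1]{FG}.
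\end{proof}

\subsection{Weights on log canonical centers}

Suppose now that $H=\CC^*$ acts on $(X,L)$ and that the isomorphism $\omega_X^{-1}\simeq L^N$ is equivariant.

\begin{lemma}\label{lem_weights}
Let $B=\sum c_i\fd_i$ be an lc boundary of any degree $c$, with $\fd_i\subset\HH^0(X,L^{m_i})_{u_i}$. Every center $W$ of $B$ is invariant, and $b=\max\Delta(W)$ satisfies
\[
 (N-c)\,b+\sum c_iu_i\ge0.
\]
\end{lemma}

\begin{proof}
Take an equivariant log resolution $\pi\colon\widetilde X\to X$ of $X$ and of the systems $\fd_i$. Let $F_i$ be the fixed part of $\pi^*\fd_i$ and put $\Gamma=\sum c_iF_i-K_{\widetilde X/X}$. The divisor $\Gamma$ is invariant, has simple normal crossing support, and has coefficients at most $1$. The center $W$ is the image of a component $E$ of an intersection of divisors with coefficient $1$ in $\Gamma$; if $W=X$ we take $E=\widetilde X$. In particular, $W$ is invariant.

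Let $q=\lim_{\tau\to0}\tau\cdot y$ for a general $y\in E$. The Bia{\l}ynicki-Birula cell of $y$ is open in $E$, so all weights on $T_qE$ are nonnegative. Since $\pi(y)$ is general in $W$, we have $\mu(\pi(q))=b$.

We compute the weight of $-(K_{\widetilde X}+\Gamma)=-\pi^*K_X-\sum c_iF_i$ at $q$ in two ways. The bundle $L^{m_i}(-F_i)$ is generated by sections of weight $u_i$, so the weight is
\[
 Nb-\sum c_i(m_ib-u_i)=(N-c)b+\sum c_iu_i.
\]
Now choose eigencoordinates at $q$ adapted to $\Gamma$. Let $w_j$ be the weights of the coordinate directions in $T_q\widetilde X$, and let $\gamma_j\le1$ be the coefficients in $\Gamma$ of the corresponding coordinate hyperplanes. The weight equals $\sum(1-\gamma_j)w_j$. In directions normal to $E$ we have $\gamma_j=1$, and in directions tangent to $E$ we have $w_j\ge0$. So the sum is nonnegative.
\end{proof}

\section{The base locus of the contact line bundle}\label{sec_base}

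From now on $X$ is a contact Fano variety of dimension $2n+1$.

\subsection{The symplectic cone}

The form $\theta\wedge(d\theta)^n$ gives a $G$-equivariant isomorphism $\omega_X^{-1}\simeq L^N$. So $X$ has Gorenstein canonical singularities, and Section~\ref{sec_torus} applies. Put
\[
 R=\bigoplus_{m\ge0}R_m=\bigoplus_{m\ge0}\HH^0(X,L^m),\qquad Y=\Spec R.
\]
Let $0\in Y$ be the vertex and $\eu$ the Euler vector field. Then $Y\setminus\{0\}$ is a principal $\CC^*$-bundle over $X$. Contact forms with values in $L$ correspond to symplectic forms $\omega$ of weight one on the smooth locus of this bundle, see \cite{Beauville,Smiech}.

The cone $Y$ is klt by \cite[Lemma~3.1]{Kollar}, and $\omega^N$ generates its canonical sheaf. Hence $Y$ has rational Gorenstein singularities. By \cite{Nam01} it is a \emph{symplectic variety}, that is, $\omega$ extends to a regular form on any resolution. By normality the Poisson bracket of $\omega$ is defined on $R$, and
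\[
 \{R_a,R_b\}\subset R_{a+b-1}.
\]
The group $G$ is the identity component of the group of graded Poisson automorphisms of $R$. It is a linear algebraic group acting faithfully on $X$, and its Lie algebra $\g=R_1$ acts by Hamiltonian vector fields.

We use Kaledin's stratification \cite[Thms~2.3 and~2.5]{Kaledin}: the iterated singular loci divide $Y$ into finitely many smooth irreducible strata. Each stratum is a Poisson subvariety with nondegenerate bracket, and the normalization of its closure is a symplectic variety. The strata are invariant under $\CC^*\times G$. The vertex is a stratum, because all brackets vanish there.

\begin{lemma}\label{lem_h}
Let $H\subset G$ be a torus. Then every section $h\in\h\subset\HH^0(X,L)$ vanishes on $X^H$.
\end{lemma}

\begin{proof}
Let $y\in Y\setminus\{0\}$ lie over a fixed point, and let $\omega'$ be the symplectic form of the stratum through $y$. At $y$ the Hamiltonian field $v_h$ is proportional to $\eu$. So $h=\eu(h)=\pm\omega'(v_h,\eu)$ vanishes at $y$.
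\end{proof}

\subsection{Discrepancies and Pfaffians}

For $g_1,\dots,g_{2N}\in R$ let $\Pf(g_1,\dots,g_{2N})$ be the Pfaffian of the matrix $(\{g_i,g_j\})$. It is a signed sum, over all ways of dividing the functions into $N$ pairs, of the products of the brackets of the pairs. Up to a nonzero constant,
\begin{equation}\label{eq_pf}
 dg_1\wedge\dots\wedge dg_{2N}=\Pf(g_1,\dots,g_{2N})\cdot\omega^N.
\end{equation}

\begin{lemma}\label{lem_pf}
Let $I\subset R$ be a nonzero ideal generated by a set $\Sigma$. Let $V$ be an irreducible component of its zero set, of dimension $d$ and codimension $k=2N-d$. Let $f_1,\dots,f_d\in R$ be algebraically independent on $V$. Then there are a prime divisor $E$ over $Y$ with image $V$ and elements $a_1,\dots,a_k\in\Sigma$ such that
\[
 A(E)=k\ord_E(I)-\ord_E\Pf(a_1,\dots,a_k,f_1,\dots,f_d).
\]
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is finite. On the normalized blow-up of $I$ choose a component $E$ of the divisor defined by $I$ which dominates $V$. Put $e=\ord_E(I)>0$ and choose $a_1\in\Sigma$ with $\ord_E(a_1)=e$.

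The elements of $\Sigma$ define a finite map from $E$ to the product of $V$ with a projective space. So we can choose $a_2,\dots,a_k\in\Sigma$ such that the $2N-1$ functions $a_2/a_1,\dots,a_k/a_1,f_1,\dots,f_d$ restrict to a transcendence basis of $\CC(E)$. Then the form
\[
 \frac{da_1}{a_1}\wedge d\Bigl(\frac{a_2}{a_1}\Bigr)\wedge\dots\wedge d\Bigl(\frac{a_k}{a_1}\Bigr)\wedge df_1\wedge\dots\wedge df_d
\]
has a simple pole along $E$ with nonzero residue. Multiplying by $a_1^k$, we see that $da_1\wedge\dots\wedge da_k\wedge df_1\wedge\dots\wedge df_d$ has order $ke-1$ along $E$. The order of $\omega^N$ is $A(E)-1$, and the claim follows from \eqref{eq_pf}.
\end{proof}

Our first application extends the theorem of Namikawa \cite{Nam18}, whose proof also excludes a nonzero radical by computing a discrepancy.

\begin{prop}\label{prop_spanned}
If $L$ is globally generated, then $X$ is of nilpotent type, and $R=\CC[\widetilde O]$ for a finite cover $\widetilde O$ of a nilpotent orbit.
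\end{prop}

\begin{proof}
The moment map $\Phi\colon Y\to\g^*$ is homogeneous and $\Phi^{-1}(0)=\{0\}$, so it is finite.

Suppose that $\fa\subset\g$ is a nonzero abelian ideal. Apply Lemma~\ref{lem_pf} with $\Sigma=\fa$ and any component $V$ of the zero set of $I=\fa R$. Since $\Phi$ is finite, we may take $f_1,\dots,f_d\in\g$. In a nonzero term of the Pfaffian each $a_i$ is paired with some $f_j$, and $\{a_i,f_j\}\in\fa$. So the Pfaffian lies in $I^k$, and $A(E)\le0$. This is impossible because $Y$ is klt. Therefore $\g$ is semisimple.

At a general point $d\Phi$ is injective, so the Hamiltonian fields of $\g$ span the tangent space. Thus $G$ has an open orbit $\widetilde O\subset Y$. Its image $O$ satisfies $0\in\overline O=\Phi(Y)$, so it is nilpotent. Every orbit in $\Phi^{-1}(O)$ has dimension $2N$, hence $\Phi^{-1}(O)=\widetilde O$. The set $\overline O\setminus O$ has codimension at least $2$ in $\overline O$, and $Y$ is normal. So $R=\CC[\widetilde O]$.
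\end{proof}

\subsection{The threshold of the base ideal}

\begin{prop}\label{prop_base}
Suppose that $L$ is not globally generated. Then the base locus of $|L|$ contains a normal $G$-invariant subvariety $W$ with $\HH^0(W,L)=0$. Moreover, there is a klt pair $(W,D)$ with $-(K_W+D)\equiv(N-c)L$, where $0\le c<N$ and $c\le\codim W$. Consequently $\dim W\ge4$ and $n\ge3$.
\end{prop}

\begin{proof}
If $\g=0$, take $W=X$ and $c=0$. Otherwise, let $c>0$ be the largest number for which the boundary $c\,\g$ is lc. It is finite and rational. Log canonicity and centers may be computed on the $\CC^*$-bundle $Y\setminus\{0\}$.

Let $Q$ be a closed $G$-orbit in the base locus. Let $V\subset Y$ be the cone over $Q$ and $I_V$ its ideal. Consider
\[
 I=\g R+I_V^2,\qquad \Sigma=\g\cup I_V^2.
\]
The zero set of $I$ is $V$. We have $\{\g,\g\}\subset\g$. Next, $\{\g,I_V^2\}\subset I_V^2$ because $V$ is invariant, and $\{I_V^2,I_V^2\}\subset I_V^2$ by the Leibniz rule. So $\{\Sigma,\Sigma\}\subset I$.

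Apply Lemma~\ref{lem_pf}. In each term of the Pfaffian at most $d$ of the $N$ pairs involve one of the $f_j$. The brackets of all the other pairs lie in $I$. Hence $\ord_E\Pf\ge(N-d)\ord_E(I)$, and
\[
 A(E)\le(k-N+d)\ord_E(I)=N\ord_E(I)\le N\ord_E(\g).
\]
Thus $c\le N$, and if $c=N$ then $Q$ is a center of $c\,\g$. But $Q$ is a flag variety, so $\HH^0(Q,L)\ne0$. As $Q$ lies in the base locus, Theorem~\ref{thm_centers}(1) shows that it is not a center. Therefore $c<N$.

Let $W$ be the smallest center of $c\,\g$. It is $G$-invariant by uniqueness, and it lies in the base locus because $X$ is klt. By Theorem~\ref{thm_centers} it is normal, it carries the required klt pair, and $\HH^0(W,L)=0$. Lemma~\ref{lem_pf}, applied to the ideal of the cone over $W$, gives a divisor with $A(E)\le\codim W\cdot\ord_E(\g)$. So $c\le\codim W$.

In both cases Lemma~\ref{lem_ambro} gives
$2n+1-c\ge\dim W\ge N-c+3$.
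Hence $n\ge3$ and $\dim W>3$.
\end{proof}

\section{Torus actions on contact varieties}\label{sec_reduction}

\subsection{Strata and fixed loci}

Let $H\subset G$ be a maximal torus. Consider irreducible subcones $Y'\subset Y$, different from $Y$ and from $\{0\}$, of the following two kinds:
\begin{enumerate}[label=(\alph*)]
\item the closure of a stratum;
\item a component of $Y^K$ which meets $Y_\reg$, for a closed subgroup $K\subset H$.
\end{enumerate}
The subgroup $K$ may be finite. The normalization $X'$ of the subvariety $\PP(Y')\subset X$ will be called a \emph{piece} of $X$. The \emph{complexity} of $X$ is the number $\kappa(X)=N-\rk G$.

\begin{lemma}\label{lem_piece}
Every piece $X'$, with the pullback of $L$, is a contact Fano variety. The torus $H$ acts on it by contact automorphisms, compatibly with the action on $L$. Moreover, $\kappa(X')\le\kappa(X)$.
\end{lemma}

\begin{proof}
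The cone $Y'$ is $H$-invariant. For the first two claims it is enough to show that its normalization is a symplectic variety with an $H$-invariant form of weight one. Indeed, symplectic varieties have rational singularities \cite{BeauvilleSS}. In case (a) this is Kaledin's theorem.

In case (b), $Y'\cap Y_\reg$ is a symplectic submanifold. Resolve $Y$ without changing $Y_\reg$, and then resolve the strict transform of $Y'$. This shows that $\omega|_{Y'}$ is regular on a resolution of $Y'$, hence also on the smooth locus of the normalization.

The restriction $R^K\to\CC[Y']$ is surjective, and Hamiltonian fields of $K$-invariant functions are tangent to $Y'\cap Y_\reg$. So the Poisson bracket of this submanifold preserves $\CC[Y']$, and $R^K\to\CC[Y']$ is a Poisson homomorphism. The bracket extends to the normalization by \cite{KaledinNorm}. On the smooth locus of the normalization the form and the bivector are both regular and generically inverse to each other. So the form is nondegenerate there, as required.

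For the last claim put $\dim Y'=2N'$, and let $K_1$ be the kernel of the action of $H$ on $Y'$. It suffices to show that $\dim K_1\le N-N'$. Choose $f_1,\dots,f_{2N'}\in R^{K_1}$ algebraically independent on $Y'$. In both cases $\{f_i,f_j\}$ restricts to the bracket on $Y'$. So $\det(\{f_i,f_j\})$ is nonzero on $Y'$, and therefore at a general $y\in Y$. Thus the Hamiltonian fields of the $f_i$ span a symplectic subspace of $T_yY$ of dimension $2N'$. The tangent space of the orbit $K_1y$ is orthogonal to this subspace. It is isotropic, since $\{\h,\h\}=0$, and it has dimension $\dim K_1$, since $H$ acts faithfully. The inequality follows.
\end{proof}

\subsection{Reduction to rank at most one}

We call $X$ \emph{critical} if $L$ is globally generated on every piece of $X$, but not on $X$. This does not depend on $H$, since maximal tori are conjugate.

\begin{lemma}\label{lem_model}
Let a torus $H_0$ act on $X$ by contact automorphisms, and suppose that $L$ is not globally generated. Then there are a critical variety $X'$ with a contact action of $H_0$, and a finite equivariant morphism $X'\to X$ which pulls $L$ back equivariantly to the contact line bundle. Moreover, $\kappa(X')\le\kappa(X)$.
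\end{lemma}

\begin{proof}
If $X$ is critical, take $X'=X$. Otherwise choose a maximal torus containing the image of $H_0$, and a piece on which $L$ is not globally generated. Use Lemma~\ref{lem_piece} and induction on the dimension.
\end{proof}

\begin{prop}\label{prop_rank}
Let $X$ be critical and let $H\subset G$ be a maximal torus.
\begin{enumerate}[leftmargin=*]
\item If $Z\subset X^H$ is a normal closed subvariety with $\HH^0(Z,L)=0$, then $Z$ meets $X_\reg$ and the character $\mu(Z)\colon H\to\CC^*$ is injective.
\item The rank of $G$ is at most one.
\end{enumerate}
\end{prop}

\begin{proof}
If $Z$ lies in the singular locus, let $Y'$ be the closure of the stratum which contains the general point of the cone over $Z$. If $Z$ meets $X_\reg$ and $K=\ker\mu(Z)$ is nontrivial, let $Y'$ be the component of $Y^K$ which contains that cone. In both cases $Y'$ defines a piece, and $\PP(Y')$ is smooth at the general point of $Z$. Since $Z$ is normal, its inclusion in $\PP(Y')$ lifts to the piece. So $L|_Z$ is globally generated, a contradiction. This proves (1).

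Let $Z$ be an extremal component of the variety $W$ from Proposition~\ref{prop_base}. By Lemma~\ref{lem_extremal} it is normal and $\HH^0(Z,L)=0$. So (1) implies (2).
\end{proof}

\section{Contact varieties with a group of rank at most one}\label{sec_critical}

The goal of this section is the following statement.

\begin{thm}\label{thm_critical}
If $X$ is critical, then one of the following holds:
\begin{itemize}[leftmargin=*]
\item $G$ is trivial and $n\ge5$, or
\item $G$ has rank one, $n\ge7$, and a maximal torus has a fixed-point component of nonzero weight and of dimension at least $6$.
\end{itemize}
\end{thm}

\subsection{The possible Lie algebras}

We need a substitute for the reductivity assumption of \cite{BW}. It comes from the following theorem of Odaka \cite[Thm~1.2 and Cor.~1.3]{Odaka}, which builds on \cite{NO} and \cite{XZ26}.

\begin{thm}\label{thm_odaka}
Every germ of a symplectic variety is analytically isomorphic to the germ at the vertex of a K-polystable klt cone $(C,\xi)$, which carries a symplectic form $\sigma$ homogeneous of positive weight with respect to the Reeb vector $\xi$.
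\end{thm}

We view $\xi$ as the Euler field of a grading $\CC[C]=\bigoplus_{k\ge0}S_k$ by real numbers. Here $S_0=\CC$ and all $S_k$ are finite dimensional. We scale $\xi$ so that $\sigma$ has weight one. Only two properties of K-polystable cones are used:
\begin{enumerate}[label=(\roman*)]
\item the group $\Aut(C,\xi)$ of graded automorphisms is reductive \cite[Appendix]{DS}, \cite{OdakaModuli};
\item the valuation given by the lowest degree is invariant under all automorphisms of $C$ fixing the vertex, since up to scale it is the unique minimizer of the normalized volume \cite{LX,XZ21}.
\end{enumerate}

\begin{prop}\label{prop_nu}
For every contact Fano variety there is $\nu\in\g$ such that $\ad\nu$ is diagonalizable with nonnegative real eigenvalues, and $\ker(\ad\nu)$ is the Lie algebra of a connected reductive subgroup $G_\nu\subset G$.
\end{prop}

\begin{proof}
Use Theorem~\ref{thm_odaka} to identify the germs $(Y,0)$ and $(C,0)$. Local flows preserve the iterated singular loci, and the vertex is a stratum. So all vector fields on the germ vanish at the vertex.

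\emph{Step 1: matching the symplectic forms.} We use Moser's argument. Put $\alpha_0=\omega(\eu,\cdot)$ and $\alpha_1=\sigma(\xi,\cdot)$, so that $d\alpha_0=\omega$ and $d\alpha_1=\sigma$. Let $\alpha_t=(1-t)\alpha_0+t\alpha_1$. By normality $(d\alpha_t)^N/\omega^N$ is a holomorphic function on the germ. Its value at the vertex is a polynomial in $t$, nonzero at $t=0$ and $t=1$. Join $0$ to $1$ by a path in $\CC$ avoiding the roots.

Along this path the equation $d\alpha_t(v_t,\cdot)=\alpha_0-\alpha_1$ defines vector fields $v_t$. They extend over the singular locus and vanish at the vertex, so they generate automorphisms $\psi_t$ of the germ. By Cartan's formula $\frac{d}{dt}\psi_t^*\alpha_t=d\bigl(\psi_t^*(\alpha_t(v_t))\bigr)$. After changing the identification by $\psi_1$ we may therefore assume that $\alpha_1-\alpha_0$ is exact. This means that
\[
 \sigma=\omega\qquad\text{and}\qquad\xi=\eu+\{f,\cdot\}
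\]
for some $f$ in the maximal ideal $\m=\prod_{m\ge1}R_m$ of the completed local ring.

\emph{Step 2: the spaces $S_k$ for $k\le1$.} A nonzero $s\in S_k$ with $0<k<1$ would give a nonzero derivation $\{s,\cdot\}$ of negative degree. Its exponential would contradict (ii). So $S_k=0$ for these $k$.

Let $\Omega$ be the finite dimensional space of closed $2$-forms of weight one on $C_\reg$. For $\tau\in\Omega$ the ratio $\tau^N/\sigma^N$ is a constant, so the symplectic forms make up an affine open subset $\Omega^\circ\subset\Omega$. If $\tau\in\Omega^\circ$ and $\tau'\in\Omega$, then the field $v$ with $\tau(v,\cdot)=\tau'(\xi,\cdot)$ has weight zero, and the Lie derivative of $\tau$ along $v$ is $\tau'$. So all orbits of $\Aut(C,\xi)$ in $\Omega^\circ$ are open, and there is only one. By (i) and Matsushima's criterion the stabilizer of $\sigma$ is reductive. Let $G_C$ be its identity component. Its Lie algebra is $S_1$.

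\emph{Step 3: projection to $\g$.} The projection $\rho\colon\m\to R_1=\g$ is a homomorphism of Lie algebras. Put $\nu=\rho(f)$. For $s\in S_k$ with $k>0$ we get
\[
 (k-1)\rho(s)=\rho\bigl(\eu(s)-s+\{f,s\}\bigr)=\{\nu,\rho(s)\}.
\]
Since $\rho(\m^2)=0$, the spaces $\rho(S_k)$ with $k\ge1$ span $\g$. So $\ad\nu$ is diagonalizable with nonnegative eigenvalues, and its kernel is $\rho(S_1)$. Finally, $S_1$ preserves the ideals $\prod_{j\ge m}R_j$, and so does $G_C$. The induced action on the associated graded ring $R$ is a homomorphism of algebraic groups $G_C\to G$ with differential $\rho$. Its image is $G_\nu$.
\end{proof}

\begin{cor}\label{cor_g}
If $\rk G=0$, then $\g=0$. If $\rk G=1$ and $H$ is a maximal torus, then either $\g\simeq\mathfrak{sl}_2$, or $\g=\h\oplus\bigoplus_{u<0}\g_u$ for a suitable identification $H\simeq\CC^*$.
\end{cor}

\begin{proof}
If $\nu=0$, then $G=G_\nu$ is reductive and the claims are clear. Otherwise $\nu$ is a nonzero central element of the Lie algebra of $G_\nu$. This is impossible in rank zero. In rank one it forces $G_\nu$ to be a maximal torus, with Lie algebra $\CC\nu$. Then all weights on $\g/\CC\nu$ are nonzero and have the same sign.
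\end{proof}

\subsection{Case of rank zero}

For manifolds, the next statement was obtained from Riemann--Roch and the Bogomolov inequality in \cite[Sect.~6.1]{BW}, following Salamon. That argument uses stability of the tangent bundle. We use generic nefness and symplectic duality instead.

\begin{prop}\label{prop_RR}
If $X$ is a contact Fano variety with $n\le4$, then $\HH^0(X,L)\ne0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop_base} we may assume that $n=3$ or $n=4$. Let $X_1\to X$ be a crepant $\QQ$-factorial terminalization \cite{BCHM}, and let $\widetilde X\to X_1$ be a resolution which is an isomorphism over the smooth locus. Terminal varieties are smooth in codimension $2$. So $K_{\widetilde X}+NL$ is represented by a divisor whose image in $X$ has codimension at least $3$. Put $\delta=L^{2n+1}$. We first show that
\begin{equation}\label{eq_ch2}
 2\ch_2(\widetilde X)\cdot L^{2n-1}\le N\delta.
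\end{equation}

Define the slope of a torsion-free sheaf $\mathcal F$ on $\widetilde X$ as $c_1(\mathcal F)\cdot L^{2n}/(\delta\rk\mathcal F)$. It depends only on the restriction of $\mathcal F$ to $X_\reg$. By a theorem of Ou \cite{Ou}, on a $\QQ$-factorial lc projective variety with nef anticanonical class, every torsion-free quotient of the tangent sheaf has nonnegative degree on every movable class. Apply this to $X_1$, and consider the Atiyah extension of $L$,
\[
 0\to\cO_{\widetilde X}\to\cA\to T\widetilde X\to0.
\]
It follows that all torsion-free quotients of $\cA$ have nonnegative slope. Over $X_\reg$ the bundle $\cA$ is the descent of $TY$, and $\omega$ gives $\cA\simeq\cA^*\otimes L$. So all subsheaves of $\cA$ have slope at most $1$.

Let $\cA_i$ be the Harder--Narasimhan factors, with ranks $r_i$ and slopes $\lambda_i\in[0,1]$. The Bogomolov inequality for nef polarizations \cite[Thm~3.2]{Langer} and the Hodge index theorem give
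\[
 2\ch_2(\cA_i)\cdot L^{2n-1}\le\frac{c_1(\cA_i)^2\cdot L^{2n-1}}{r_i}\le r_i\lambda_i^2\delta\le r_i\lambda_i\delta.
\]
Since $\sum r_i\lambda_i=N$, summation proves \eqref{eq_ch2}.

Now let $p(m)=\chi(X,L^m)=\chi(\widetilde X,L^m)$. By Serre duality it is an odd polynomial in $s=m+N/2$, so
\[
 p=\frac{\delta}{(2n+1)!}\;s\prod_{i=1}^n(s^2-z_i),\qquad z_i\in\CC.
\]
By Riemann--Roch on $\widetilde X$, the coefficient of $s^{2n-1}$ is
$-\frac{1}{12(2n-1)!}\ch_2(\widetilde X)\cdot L^{2n-1}$.
Therefore \eqref{eq_ch2} yields
\begin{equation}\label{eq_roots}
 \sum z_i\le\frac{n(n+1)(2n+1)}{12},
\end{equation}
which is $7$ for $n=3$ and $15$ for $n=4$.

By Kawamata--Viehweg vanishing, $p(1)=\dim\g$, $p(0)=1$ and $p(-1)=\dots=p(-n)=0$. So $\lfloor n/2\rfloor=n-2$ of the $z_i$ lie in the interval $(0,N^2/4)$. Suppose $p(1)=0$. Then one more of them equals $(N/2+1)^2$. The single remaining one is real, and it exceeds $N^2/4$ because $p(0)>0$. Thus $\sum z_i>(N/2+1)^2+N^2/4$, which is $13$ for $n=3$ and $37/2$ for $n=4$. This contradicts \eqref{eq_roots}.
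\end{proof}

\subsection{Case of rank one}

\begin{prop}\label{prop_one}
Suppose that $X$ is critical and $H\simeq\CC^*$ is a maximal torus of $G$. Then $n\ge7$, and $X^H$ has a component of nonzero weight and of dimension at least $6$.
\end{prop}

\begin{proof}
We construct a center inside $X^H$ which has no sections and has large index. Recall that $N\ge4$ by Proposition~\ref{prop_base}.

\emph{Step 1: a first boundary.} We define an lc boundary $B_0$ of degree $c_0\le2$, with smallest center $W_0$, in each of the two cases of Corollary~\ref{cor_g}.

If $\g=\h\oplus\bigoplus_{u<0}\g_u$, put $B_0=0$, $c_0=0$ and $W_0=X$.

If $\g\simeq\mathfrak{sl}_2$, let $e$ and $f$ be root vectors of positive and negative weight, respectively. Let $B_0$ be the largest lc multiple of the line $\CC\,ef\subset R_2$, which has weight zero. The threshold of a Cartier divisor is at most $1$, so $c_0\le2$. The product $ef$ vanishes on $W_0$, hence so does $e$ or $f$. By uniqueness $W_0$ is invariant under the normalizer of $H$, which exchanges $\CC e$ and $\CC f$. So both $e$ and $f$ vanish on $W_0$.

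In both cases Lemma~\ref{lem_h} shows that all elements of $\g$ vanish at all fixed points of $W_0$ of nonnegative weight. Combining this with Lemma~\ref{lem_extremal} and Proposition~\ref{prop_rank}(1), we obtain:
\begin{itemize}
\item[$(\star)$] Let $W\subset W_0$ be a normal invariant subvariety with $\g\to\HH^0(W,L)$ surjective, and let $u\ge0$ be an endpoint of $\Delta(W)$. Then $L$ has no sections on the corresponding extremal component. Hence this component meets $X_\reg$, and $u=1$.
\end{itemize}
Lemma~\ref{lem_weights} gives $\max\Delta(W_0)\ge0$. So $\max\Delta(W_0)=1$ by Theorem~\ref{thm_centers} and $(\star)$.

\emph{Step 2: a linear system of weight $-1$.} Choose $m>0$ such that the ring $\bigoplus_k(R_{km})_{-km}$ is generated by $\fd=(R_m)_{-m}$. If $W\subset X$ is an invariant subvariety with $-1\in\Delta(W)$, then $W$ is not contained in the base locus of $\fd$. Indeed, for each endpoint of $\Delta(W)$ take an eigensection of a power of $L$ on $X$ which is nonzero at a fixed point of $W$ of that weight. A suitable monomial in these two sections has positive degree, belongs to the above ring, and is nonzero on $W$.

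A generator of $\h$ is a nonzero section of weight zero which vanishes on $X^H$. By Lemma~\ref{lem_extremal}, $0$ is an interior point of $\Delta(X)$. So $-1\in\Delta(X)$ and $\fd\ne0$.

\emph{Step 3: a center of large index.} For rational $t\ge0$ consider the boundary $B_t=B_0+\frac tm\fd$, of degree $c_0+t$. If it is lc, then $W_0$ is one of its centers. Lemma~\ref{lem_weights} then gives $(N-c_0-t)-t\ge0$, that is,
\[
 t\le\tfrac12(N-c_0).
\]
Let $t$ be the largest value for which $B_t$ is lc. Then some center of $B_t$ lies in the base locus of $\fd$. Since $c_0+t<N$, there is a smallest center $Z$. It lies both in $W_0$ and in the base locus of $\fd$.

By Step~2, $-1\notin\Delta(Z)$. By Lemma~\ref{lem_weights}, $\max\Delta(Z)\ge0$. The endpoints of $\Delta(Z)$ are integers, so both are nonnegative. By $(\star)$ both are equal to $1$. Therefore $Z$ is its own extremal component. It is pointwise fixed with weight $1$, it meets $X_\reg$, and $\HH^0(Z,L)=0$. Theorem~\ref{thm_centers}(2) and Lemma~\ref{lem_ambro} give
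\begin{equation}\label{eq_dimZ}
 \dim Z\ge(N-c_0-t)+3\ge\tfrac12(N-c_0)+3.
\end{equation}

\emph{Step 4: an upper bound for $\dim Z$.} Take $z\in Z\cap X_\reg$. The weight of $T_zX/F_z=L_z$ is $1$, and $F_z\simeq F_z^*\otimes L_z$. So the weights $0$ and $1$ have the same multiplicity in $F_z$, as in \cite[Sect.~4.1]{BW}. Hence $\dim Z\le n$. In the first case of Step~1, inequality \eqref{eq_dimZ} gives $n\ge\dim Z\ge\frac{n+7}{2}$. So $n\ge7$ and $\dim Z\ge7$.

Suppose that $\g\simeq\mathfrak{sl}_2$ and $\dim Z=n$. Then the only weights on $T_zX$ are $0$ and $1$. So there are local coordinates at $z$ of weights $0$ and $-1$, and those of weight $-1$ cut out $Z$. In a local frame of $L$ of weight $1$, the section $e$ is a power series of nonnegative weight. It therefore involves only the coordinates of weight $0$. Since $e$ vanishes on $Z\subset W_0$, we get $e=0$, which is absurd. Thus $n-1\ge\dim Z\ge\frac{n+5}{2}$ by \eqref{eq_dimZ}. So $n\ge7$ and $\dim Z\ge6$.
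\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_critical}]
By Proposition~\ref{prop_rank} the rank of $G$ is at most one. If it is zero, then $\g=0$ by Corollary~\ref{cor_g}, and $n\ge5$ by Proposition~\ref{prop_RR}. If it is one, apply Proposition~\ref{prop_one}.
\end{proof}

\section{Proofs and concluding remarks}\label{sec_proofs}

\subsection{Classification results}

Theorem~\ref{thm_base} is the combination of Propositions~\ref{prop_spanned} and~\ref{prop_base}. In the other theorems it is therefore enough to show that $L$ is globally generated.

\begin{proof}[Proof of Theorems~\ref{thm_main} and~\ref{thm_low}]
The assumption of Theorem~\ref{thm_main} says that $\kappa(X)\le5$. If $L$ is not globally generated, Lemma~\ref{lem_model} gives a critical variety $X'$ with $\kappa(X')\le5$. But Theorem~\ref{thm_critical} gives $\kappa(X')\ge6$ in its first case and $\kappa(X')\ge7$ in its second. Theorem~\ref{thm_low} is the case of the trivial torus.
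\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fixed}]
Let $H_0$ be the torus. Suppose that $L$ is not globally generated, and take the finite morphism $X'\to X$ from Lemma~\ref{lem_model}. By Theorem~\ref{thm_critical}, $\dim X'\ge11$.

If $H_0$ acts trivially on $X'$, then it acts trivially on the contact line bundle of $X'$. So the image of $X'$ lies in a fixed-point component of weight zero, contrary to the assumption. Otherwise we are in the second case of Theorem~\ref{thm_critical}, and $H_0$ maps onto a maximal torus of contact automorphisms of $X'$. Then $X'$, and hence $X$, has a fixed-point component of nonzero weight and of dimension at least $6$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_cone}]
The quotient $X=(Y\setminus\{0\})/\CC^*$ is a contact Fano variety. Since $Y$ is normal, it is the cone over $(X,L)$. The inequality $2n+2\le2r+10$ means that $r\ge n-4$. Apply Theorem~\ref{thm_main} and Proposition~\ref{prop_spanned}.
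\end{proof}

\subsection{Remarks on the rank bound}

\begin{rem}\label{rem_without}
For rank at least $n-2$, Theorem~\ref{thm_main} does not depend on Theorem~\ref{thm_odaka}. It suffices to see that a critical variety $X$ has $\kappa(X)\ge4$. In rank zero this is the bound $n\ge3$ of Proposition~\ref{prop_base}. In rank one, let $Z$ be an extremal component of the variety $W$ from that proposition. It is a GIT quotient of $W$, so it is of Fano type by \cite{BGLM}. Lemma~\ref{lem_ambro}, with small $\iota>0$, gives $\dim Z\ge4$. By Proposition~\ref{prop_rank}, $Z$ has nonzero weight and meets $X_\reg$. So $\kappa(X)=n\ge\dim Z$, as at the beginning of Step~4 above.
\end{rem}

\begin{rem}\label{rem_join}
The product $Y\times(\CC^2/\pm1)$, with the diagonal grading, is again the cone over a contact Fano variety. This operation raises $n$ by one, does not raise the complexity, and preserves the existence of base points. So if Theorem~\ref{thm_main} holds with the bound $n-k$ for all large $n$, then every contact Fano variety of dimension at most $2k+1$ is of nilpotent type. In particular, a bound of order $n/2$, as in \cite{ORSW}, is equivalent in the singular setting to a full solution of the problem.

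By Theorem~\ref{thm_critical}, the bound $n-5$ holds if and only if $\HH^0(X,L)\ne0$ for all contact Fano varieties of dimension $11$. We do not know whether this is true.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ambro} F.~Ambro. Ladders on Fano varieties. \emph{J. Math. Sci. (New York)}, 94:1126--1135, 1999.

\bibitem{Beauville} A.~Beauville. Fano contact manifolds and nilpotent orbits. \emph{Comment. Math. Helv.}, 73:566--583, 1998.

\bibitem{BeauvilleSS} A.~Beauville. Symplectic singularities. \emph{Invent. Math.}, 139:541--549, 2000.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.}, 23:405--468, 2010.

\bibitem{BGLM} L.~Braun, D.~Greb, K.~Langlois, and J.~Moraga. Reductive quotients of klt singularities. \emph{Invent. Math.}, 237:1643--1682, 2024.

\bibitem{BW} J.~Buczy\'nski and J.~A. Wi\'sniewski, with an appendix by A.~Weber. Algebraic torus actions on contact manifolds. \emph{J. Differential Geom.}, 121:227--289, 2022.

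\bibitem{DGLS} J.~Daura Serrano, A.~Gohr, M.-A. Lawn, and T.~Schedler. The LeBrun--Salamon conjecture is true in dimensions up to 56. arXiv:2610.06336, 2026.

\bibitem{DS} S.~Donaldson and S.~Sun. Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry, II. \emph{J. Differential Geom.}, 107:327--371, 2017.

\bibitem{Fu} B.~Fu. The classification of Fano contact manifolds revisited. arXiv:2611.01423, 2026.

\bibitem{Fujino} O.~Fujino. Fundamental theorems for the log minimal model program. \emph{Publ. Res. Inst. Math. Sci.}, 47:727--789, 2011.

\bibitem{FG} O.~Fujino and Y.~Gongyo. On canonical bundle formulas and subadjunctions. \emph{Michigan Math. J.}, 61:255--264, 2012.

\bibitem{HLW1} Z.~Hu, K.~Liu, and X.~Wan. Transverse rational curves and the LeBrun--Salamon conjecture. arXiv:2610.10410, 2026.

\bibitem{HLW2} Z.~Hu, K.~Liu, and X.~Wan. Transverse rational curves and the homogeneity of contact Fano manifolds. arXiv:2610.38736, 2026.

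\bibitem{Kaledin} D.~Kaledin. Symplectic singularities from the Poisson point of view. \emph{J. Reine Angew. Math.}, 600:135--156, 2006.

\bibitem{KaledinNorm} D.~Kaledin. Normalization of a Poisson algebra is Poisson. \emph{Proc. Steklov Inst. Math.}, 264:70--73, 2009.

\bibitem{Kawamata} Y.~Kawamata. On effective non-vanishing and base-point-freeness. \emph{Asian J. Math.}, 4:173--181, 2000.

\bibitem{Kollar} J.~Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge University Press, 2013.

\bibitem{Langer} A.~Langer. Semistable sheaves in positive characteristic. \emph{Ann. of Math. (2)}, 159:251--276, 2004.

\bibitem{LS} C.~LeBrun and S.~Salamon. Strong rigidity of positive quaternion-K\"ahler manifolds. \emph{Invent. Math.}, 118:109--132, 1994.

\bibitem{LX} C.~Li and C.~Xu. Stability of valuations: higher rational rank. \emph{Peking Math. J.}, 1:1--79, 2018.

\bibitem{Nam01} Y.~Namikawa. Extension of 2-forms and symplectic varieties. \emph{J. Reine Angew. Math.}, 539:123--147, 2001.

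\bibitem{Nam18} Y.~Namikawa. A characterization of nilpotent orbit closures among symplectic singularities. \emph{Math. Ann.}, 370:811--818, 2018.

\bibitem{NO} Y.~Namikawa and Y.~Odaka. Canonical torus action on symplectic singularities. Preprint, 2025.

\bibitem{ORSW} G.~Occhetta, E.~A. Romano, L.~E. Sol\'a Conde, and J.~A. Wi\'sniewski. High rank torus actions on contact manifolds. \emph{Selecta Math. (N.S.)}, 27, 2021. arXiv:2004.05971.

\bibitem{OdakaModuli} Y.~Odaka. Compact moduli of Calabi--Yau cones and Sasaki--Einstein spaces. Preprint, 2024.

\bibitem{Odaka} Y.~Odaka. Symplectic singularity as hyperK\"ahler cone. arXiv:2610.35510, 2026.

\bibitem{OpenAI} OpenAI. Contact Fano manifolds and the LeBrun--Salamon conjecture. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Ou} W.~Ou. On generic nefness of tangent sheaves. \emph{Math. Z.}, 304, 2023.

\bibitem{Smiech} R.~\'Smiech. Singular contact varieties. arXiv:2212.07930, 2022.

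\bibitem{XZ21} C.~Xu and Z.~Zhuang. Uniqueness of the minimizer of the normalized volume function. \emph{Camb. J. Math.}, 9:149--176, 2021.

\bibitem{XZ26} C.~Xu and Z.~Zhuang, with an appendix by H.~Guenancia. Stable degeneration, non-degenerate forms, and Kaledin's conjecture. arXiv:2606.02401, 2026.

\end{thebibliography}

\end{document}
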